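\documentclass{amsart}
\usepackage{mathptmx, amssymb, colonequals, hyperref}
\DeclareMathAlphabet{\mathcal}{OMS}{cmsy}{m}{n}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{theorem}

\def\ge{\geqslant}
\def\le{\leqslant}
\def\to{\longrightarrow}
\def\codim{\operatorname{codim}}
\def\Ext{\operatorname{Ext}}
\def\Sing{\operatorname{Sing}}
\def\Sym{\operatorname{Sym}}
\def\PP{\mathbb{P}}
\def\calI{\mathcal{I}}
\def\calO{\mathcal{O}}

\begin{document}
\title[A short proof of asymptotic vanishing for thickenings]{A short proof of asymptotic vanishing for \\ the cohomology of thickenings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X_t$ be the $t$-th thickening of an equidimensional local complete intersection $X$ in a smooth projective scheme over a field. Bhatt, Blickle, Lyubeznik, Singh, and Zhang used derived divided powers to find a constant $c$ for which $H^k(X_t,\mathcal{O}_{X_t}(j))$ is zero whenever $k<\dim X$ and $j<-ct$. We prove their theorem, in full generality, by an induction with one short exact sequence. The proof rests on the observation that if multiplication by a form $f$ on a vector bundle factors through a free sheaf, then so does multiplication by $f^s$ on its $s$-th symmetric power.
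\end{abstract}
\maketitle

\section{Introduction}

Let $Y$ be a projective scheme over a field, with an ample line bundle $\calO_Y(1)$. An ideal sheaf $\calI\subset\calO_Y$ cuts out a closed subscheme $X$, and its powers $\calI^t$ cut out the \emph{thickenings}~$X_t$. Twists of sheaves on these subschemes are always taken with respect to $\calO_Y(1)$.

For a local complete intersection (lci) subvariety $X$ of $\PP^n$ in characteristic zero, Bhatt, Blickle, Lyubeznik, Singh, and Zhang showed that $H^k(X_t,\ \calO_{X_t}(j))=0$ whenever $j<0$ and $k<\codim(\Sing X)$, see \cite[Theorem~1.4]{BBLSZ1}. They later removed the restrictions on the characteristic and on the singular locus, at the price of a twist that grows linearly with $t$:

\begin{theorem}\cite[Theorem~1.2]{BBLSZ2}
\label{theorem:main}
Suppose that $Y$ is smooth and projective over a field, that $\calO_Y(1)$ is ample, and that the closed subscheme $X\subset Y$ is lci and equidimensional. Then there is an integer $c\ge0$ such that
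\[
H^k(X_t,\ \calO_{X_t}(j))=0\qquad\text{whenever } t\ge1,\ k<\dim X,\text{ and } j<-ct.
\]
\end{theorem}

The purpose of this note is to give an elementary proof of Theorem~\ref{theorem:main}. As in the earlier work, the $\calI$-adic filtration reduces the problem to the symmetric powers of the conormal bundle. In characteristic zero, a linear bound was first obtained by Lazarsfeld, whose argument appears in \cite[Proposition~5.6]{DM1}; Dao and Monta\~no gave an effective algebraic version in \cite[Theorem~1.2]{DM2}. The obstacle in positive characteristic is that Serre duality turns symmetric powers into divided powers, which do not form a finitely generated algebra. This is overcome in \cite{BBLSZ2} by resolving the normal bundle, truncating the resolution, and applying Illusie's derived divided power functors, using their connectivity and their compatibility with filtrations. That method also yields a vanishing theorem for complexes, which we neither use nor reprove.

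The proof here does not dualize the symmetric powers, and does not resolve them. The functor $\Sym^s$ is applied only to a \emph{composition of two maps} of vector bundles, so its failure to be exact never matters. This produces forms, of degree linear in $s$ and with no common zero, that annihilate the cohomology in question; a dimension shift then shows that the cohomology is zero. Factoring a map through a free module is a standard way of finding annihilators, and the principle that annihilators of cohomology lead to degree bounds is familiar from work on Castelnuovo--Mumford regularity, see Nagel and Schenzel \cite{NS}, Chardin \cite{Chardin}, and their references. Our contribution is to apply these two ideas to all symmetric powers at once. The only results that we assume are the textbook facts of \S\ref{section:prelim}.

\section{Preliminaries}
\label{section:prelim}

Let $X$ be projective over a field, with $\calO_X(1)$ ample. A \emph{vector bundle} is a locally free coherent sheaf, and a \emph{free} sheaf is a finite direct sum of copies of $\calO_X$.

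\begin{enumerate}
\item[(A)] If $G$ is coherent and $j\gg0$, then $G(j)$ is globally generated and has no higher cohomology \cite[III.5.3]{Hartshorne}.

\item[(B)] If $X$ is Cohen--Macaulay and equidimensional of dimension $d$, then
\[
H^i(X,\ \calO_X(j))=0\qquad\text{for } i<d \text{ and } j\ll0.
\]
Indeed, we may extend the field to its algebraic closure. The group is then dual to $H^{d-i}(X,\ \omega_X(-j))$ by \cite[III.7.7]{Hartshorne}, and (A) applies.

\item[(C)] If the ideal $\calI$ of $X\subset Y$ is locally generated by a regular sequence, then $\calI/\calI^2$ is a vector bundle on $X$, and $\calI^s/\calI^{s+1}\cong\Sym^s(\calI/\calI^2)$ for $s\ge0$. If $Y$ is also smooth, then $X$ is Cohen--Macaulay. See \cite[Theorems~16.2 and~17.3]{Matsumura}.
\end{enumerate}

For a vector bundle $E$, we identify $\Sym^s(E(-b))$ with $\Sym^s(E)(-bs)$. If $f$ is a global section of $\calO_X(b)$, then $\Sym^s$ carries the multiplication map $f\colon E(-b)\to E$ to multiplication by~$f^s$, since locally $(fv_1)\cdots(fv_s)=f^s\,v_1\cdots v_s$.

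\section{Proof of the main theorem, and a consequence}

The theorem will follow from a bound on how far tensoring with a symmetric power can move the range of twists in which cohomology vanishes. Note that, by (A), each sufficiently large integer $b$ meets the requirements below.

\begin{proposition}
\label{proposition:sym}
Let $X$ be projective over a field, with $\calO_X(1)$ ample, and let
\[
0\to K\to\calO_X^{\oplus n}\to E\to0
\]
be an exact sequence in which $E$ is a vector bundle. Fix $b\ge0$ such that $\calO_X(b)$ is globally generated and $H^1(X,\ E^\vee\otimes K(b))=0$.

Suppose that $F$ is a coherent sheaf and $k$ is an integer with $H^i(X,\ F(j))=0$ for all $i\le k$ and $j<0$. Then
\[
H^k\big(X,\ \Sym^s(E)\otimes F(j)\big)=0\qquad\text{for all } s\ge0 \text{ and } j<-(k+1)bs.
\]
\end{proposition}

\begin{proof}
Fix $s$, and set $S\colonequals\Sym^s(E)$ and $e\colonequals bs$. Let $f_1,\dots,f_r$ be global sections that generate $\calO_X(b)$. Since $\Ext^1(E(-b),K)=H^1(X,\ E^\vee\otimes K(b))=0$, multiplication by each~$f_\nu$ factors as
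\[
E(-b)\to\calO_X^{\oplus n}\to E.
\]
Applying $\Sym^s$, we see that multiplication by $f_\nu^s$ factors as
\begin{equation}
\label{equation:factor}
S(-e)\to\Sym^s(\calO_X^{\oplus n})\to S,
\end{equation}
where the middle term is free.

We now use induction on $k$, for all $F$ at once. There is nothing to prove if $k<0$, so assume $k\ge0$. At each point of $X$, one of the sections $f_\nu^s$ is a unit. Hence the map they define below is injective, and we have an exact sequence
\begin{equation}
\label{equation:shift}
0\to F(-e)\xrightarrow{\ (f_1^s,\,\dots,\,f_r^s)\ }F^{\oplus r}\to F'\to0.
\end{equation}
For $i\le k-1$ and $j<0$, the outer terms of the exact sequence
\[
H^i(X,\ F(j))^{\oplus r}\to H^i(X,\ F'(j))\to H^{i+1}(X,\ F(j-e))
\]
vanish. Thus $F'$ satisfies the hypothesis with $k-1$ in place of $k$.

Let $l<-ke$. Tensoring \eqref{equation:shift} with the vector bundle $S(l)$ gives an exact sequence
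\[
H^{k-1}(X,\ S\otimes F'(l))\to H^k(X,\ S\otimes F(l-e))\to H^k(X,\ S\otimes F(l))^{\oplus r}.
\]
The group on the left is zero by induction. By \eqref{equation:factor}, each component of the map on the right factors through a direct sum of copies of $H^k(X,\ F(l))$, which is zero because $l<0$. Hence the middle group is zero, and this is the assertion for $j=l-e$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem:main}]
Set $d\colonequals\dim X$. By (C) and (B), there is an integer $c_0\ge0$ such that $F\colonequals\calO_X(-c_0)$ has $H^i(X,\ F(j))=0$ for all $i<d$ and $j<0$. Choose $a\ge0$ such that the vector bundle $E\colonequals(\calI/\calI^2)(a)$ is a quotient of a free sheaf, and choose $b$ as in Proposition~\ref{proposition:sym}. By (C), one has
\[
(\calI^s/\calI^{s+1})(j)\ \cong\ \Sym^s(E)\otimes F(j+c_0-as).
\]
Since $as\ge0$, the proposition shows that, for $0\le k<d$ and $s\ge0$,
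\[
H^k\big(X,\ (\calI^s/\calI^{s+1})(j)\big)=0\qquad\text{for } j<-c_0-(k+1)bs.
\]
The sheaves $\calI^s/\calI^{s+1}$ with $0\le s\le t-1$ are the graded pieces of a filtration of $\calO_{X_t}$, so
\begin{equation}
\label{equation:bound}
H^k(X_t,\ \calO_{X_t}(j))=0\qquad\text{for } j<-c_0-(k+1)b(t-1).
\end{equation}
The theorem therefore holds with $c\colonequals c_0+db$.
\end{proof}

The same argument passes vanishing from $X$ to its thickenings even when $Y$ is singular:

\begin{corollary}
\label{corollary:effective}
Let $Y$ be projective over a field, with $\calO_Y(1)$ ample, and let $X\subset Y$ be a closed subscheme that is locally defined by a regular sequence. Choose $a$ and $b$ as in the preceding proof. If $k,c_0\ge0$ are integers such that $H^i(X,\ \calO_X(j))=0$ for all $i\le k$ and $j<-c_0$, then \eqref{equation:bound} holds for each $t\ge1$.
\end{corollary}

\begin{proof}
In deriving \eqref{equation:bound}, the smoothness of $Y$ and the equidimensionality of $X$ served only to verify the hypothesis of Proposition~\ref{proposition:sym} for $F=\calO_X(-c_0)$. That is now assumed.
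\end{proof}

\section{Examples}

It is known from \cite[Example~4.1]{BBLSZ2} that linear growth in $t$ cannot be avoided; see also~\cite[\S2]{DM2}. A negative curve on a surface shows that the bound \eqref{equation:bound} can be attained for every $t$. In both examples the field is algebraically closed, of any characteristic.

\begin{example}
Fix $m\ge1$. Let $Y$ be the Hirzebruch surface with a section $X\cong\PP^1$ of self-intersection $-m$, and let $\Phi$ be a fiber of the ruling. The line bundle $\calO_Y(1)$ of the divisor $X+(m+1)\Phi$ is ample by \cite[V.2.18]{Hartshorne}, and has degree $1$ on $X$. Thus $\calI/\calI^2\cong\calO_X(m)$. In view of the exact sequence
\[
0\to\calO_X(-1)^{\oplus m}\to\calO_X^{\oplus(m+1)}\to\calO_X(m)\to0,
\]
we may take $a=c_0=0$ and $b=m$. Then \eqref{equation:bound} reads
\[
H^0(X_t,\ \calO_{X_t}(j))=0\qquad\text{for } j<-m(t-1).
\]
For $j=-m(t-1)$ the group is nonzero, since $\calO_{X_t}(j)$ contains $(\calI^{t-1}/\calI^t)(j)\cong\calO_X$.
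\end{example}

The factor $k+1$ in Proposition~\ref{proposition:sym} cannot be lowered for any $k\ge0$:

\begin{example}
On $X=\PP^{k+1}$, take $F=\calO_X$ and the Euler sequence
\[
0\to\calO_X(-1)\to\calO_X^{\oplus(k+2)}\to E\to0.
\]
Here $E^\vee\cong\Omega^1_X(1)$ has vanishing $H^1$, so $b=1$ is allowed. For $s=1$, the proposition gives $H^k(X,\ E(j))=0$ for $j<-(k+1)$. On the other hand, $H^k(X,\ E(-k-1))$ is Serre dual to $H^1(X,\ \Omega^1_X)$, which is nonzero.
\end{example}

\end{document}
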